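\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Convex bodies of constant brightness with an equichordal point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a three-dimensional convex body of constant brightness which has an equichordal point is a ball. No smoothness or symmetry is assumed. This is the analogue of the theorem of Nakajima and Howard in which the constant width is replaced by its dual notion. In dimension $n\geq4$ we show that the ball is isolated among the bodies of constant brightness whose $k$-dimensional central sections have constant volume, provided that $\frac{n-1}{2}\leq k\leq n-2$. Both problems are degenerate at the ball, since every odd perturbation solves the linearized equations. The proofs rest on a maximum principle for the composition of two involutions of the boundary.
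\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the characterization of the Euclidean ball by the size of its projections and of its sections. Let $K\subset\RR^n$ be a convex body containing the origin in its interior. Its support function and its radial function are defined on the unit sphere by
$$
h(v)=\max_{x\in K}\,x\cdot v,\qquad \rho(u)=\max\{t>0,\ tu\in K\}.
$$
The body has {\it constant width} if $h(v)+h(-v)$ is constant, and {\it constant brightness} if all its orthogonal projections on hyperplanes have the same volume. It has {\it constant $k$-section} if all its intersections with $k$-dimensional linear subspaces have the same volume. For $k=1$ this means that $\rho(u)+\rho(-u)$ is constant, and the origin is then called an {\it equichordal point}. Each of these conditions singles out the ball among the bodies which are symmetric about the origin. None of them does so in general. For instance, $\rho=1+\psi$ defines a convex body with an equichordal point whenever $\psi$ is odd and small in $C^2$, and nonspherical bodies of constant brightness go back to Blaschke \cite{Bl}. We refer to the books \cite{Ga,Sc} for an account of the subject.

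It is therefore natural to impose two conditions at once. In 1926 Nakajima \cite{Na} proved that a smooth, positively curved body in $\RR^3$ of constant width and constant brightness is a ball. A version for normed spaces was found by Chakerian \cite{Ch}. The smoothness assumption was removed only eighty years later, by Howard \cite{Ho}. Howard and Hug \cite{HH} then treated, in higher dimensions, the bodies of constant width whose $k$-dimensional projections have constant volume, for $2\leq k<\frac{n+1}{2}$. On the side of the sections, Rychlik \cite{Ry} showed that a plane convex body cannot have two equichordal points.

Much less is known when a condition on the projections is combined with a condition on the sections. Questions of this kind originate with Bonnesen, who asked whether a body is determined by the volumes of its projections and of its maximal sections. The maximal sections alone are not enough \cite{GRYZ}. Moreover, Nazarov, Ryabogin and Zvavitch \cite{NRZ} constructed, in even dimensions $n\geq4$, two essentially different bodies for which the maximal sections, the central sections and the projections all have the same volumes. Their examples leave open the case of constant data. Several problems of this type are discussed near the ball in the survey \cite{ANRY}.

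One mixed case is elementary. Assume that $K$ has constant width and that $\rho(u)+\rho(-u)=2$. The width equals $2$ in a direction where $\rho$ is maximal, hence in every direction. Since $h\geq\rho$, this forces $h=\rho$, and $K$ is a ball. The argument breaks down when the width is replaced by the brightness, which controls only the Gauss curvature. To our knowledge it has not been decided, even for smooth bodies close to the ball, whether a body of constant brightness in $\RR^3$ with an equichordal point must be a ball. Our main result answers this question.

\begin{maintheorem}
The following statements hold.
\begin{enumerate}
\item A convex body in $\RR^3$ which has constant brightness and an equichordal point is a ball centered at this point.
\item Let $n\geq4$ and let $k$ be an integer with $\frac{n-1}{2}\leq k\leq n-2$. There exists $\delta>0$ such that every convex body in $\RR^n$ of constant brightness and constant $k$-section which satisfies $\max\rho\leq(1+\delta)\min\rho$ is a ball centered at the origin.
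\end{enumerate}
\end{maintheorem}

We make two comments on this statement.

\begin{remark}
No regularity is required in either part. In the second part the closeness to the ball is only meant in the Hausdorff distance, and nothing is assumed on the curvature.
\end{remark}

\begin{remark}
In dimension $n\geq4$ our result is only local, and it does not cover $k<\frac{n-1}{2}$. In particular we do not settle the equichordal case in these dimensions. The restriction comes from the comparison of the two coefficients in \eqref{lowloc} and \eqref{uploc} below.
\end{remark}

Let us describe the method for $n=3$. We write $\rho=1+\psi$ with $\psi$ odd, and we denote by $\pi\lambda$ the common area of the projections. The brightness condition is satisfied at first order for every $\psi$. Thus the linearized problem has an infinite-dimensional kernel and gives no information. A formal expansion at the second order leads to
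$$
(\Delta+2)|\nabla\psi|^2+2\det\big(\nabla^2\psi+\psi\,\mathrm{Id}\big)=2(\lambda-1).
$$
Along the gradient lines of $\psi$ this is a Riccati type equation for $\Delta\psi$, which has bounded solutions only when $\|\Delta\psi\|_{L^\infty}^2\leq2(\lambda-1)$. On the other hand, integration over the sphere and the Poincar\'e inequality bound $2(\lambda-1)$ by the mean value of $(\Delta\psi)^2$. The two inequalities are compatible only for $\psi=0$.

We shall not use this formal computation, but the proof is a nonlinear version of it. The boundary carries two involutions. The first one exchanges the endpoints of the chords through the origin, and the second one exchanges the points with opposite normals. The gradient flow is replaced by their composition, and $\|\Delta\psi\|_{L^\infty}$ is replaced by
$$
\Lambda=\operatorname*{ess\,sup}\frac{\sqrt f}{h},
$$
where $f$ is the reciprocal of the Gauss curvature. Following one step of the composition near an extremal point gives a lower bound for $\lambda$ in terms of $\Lambda$. An energy estimate, combined for large $\Lambda$ with the level set technique of Talenti \cite{Ta}, gives an upper bound. These bounds contradict each other for every $\Lambda>1$.

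The plan is the following. Section \ref{S2} contains the equations and the regularity that they imply. In Section \ref{S3} we establish the maximum principle in any dimension. Section \ref{S4} is devoted to the explicit estimates needed in dimension three, and the Main theorem is proved in Section \ref{S5}.

\medskip
\noindent{\bf Notation.} We set $d=n-1$ and denote by $\Sp$ the unit sphere of $\RR^n$. The symbols $\nabla$, $\nabla^2$ and $\Delta$ refer to the round metric, and $\fint$ is the mean value over $\Sp$. The positive part of a real number $x$ is $x_+$. The sign $\triangleq$ introduces a definition.

\section{Preliminaries and background}\label{S2}

In this section and in the next one, $n\geq3$ and $1\leq k\leq d-1$. The body $K$ has constant brightness and constant $k$-section.

\subsection{Boundary equations}
We use two classical theorems, which can be found in \cite[Chapters 3 and 7]{Ga}. By the theorem of Funk, $K$ has constant $k$-section if and only if the even part of $\rho^k$ is constant. After a dilation we may thus assume that
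\begin{equation}\label{sec}
p(u)+p(-u)=2,\qquad p\triangleq\rho^k .
\end{equation}
By the theorem of Aleksandrov, $K$ has constant brightness if and only if the even part of its surface area measure $S_K$ is a multiple of the spherical Lebesgue measure. As $S_K$ is nonnegative, it then has a bounded density $f$, and
\begin{equation}\label{bri}
f(v)+f(-v)=2\lambda\quad\hbox{for almost every } v\in\Sp.
\end{equation}
The constant $\lambda$ is the ratio of the brightness of $K$ to that of the unit ball. It is also the ratio of their surface areas. We put
$$
s\triangleq f^{1/d},\qquad V\triangleq\log\rho,\qquad X\triangleq1+|\nabla V|^2 .
$$
The area element of $\partial K$ in the radial parametrization is $\rho^d\sqrt X\,du$, so that
\begin{equation}\label{area}
\lambda=\fint\rho^d\sqrt X .
\end{equation}

\subsection{Regularity and curvature}
The equations \eqref{sec} and \eqref{bri} give enough regularity to compute almost everywhere.

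\begin{lemma}\label{reg}
The function $\rho$ is of class $C^{1,1}$. Let $\nu(u)$ be the outer unit normal at the point $\rho(u)u$. Then $\nu:\Sp\to\Sp$ is Lipschitz and onto, the images and the preimages of null sets under $\nu$ are null, and
\begin{equation}\label{hnu}
h\circ\nu=\frac{\rho}{\sqrt X}\cdot
\end{equation}
Moreover, almost everywhere on $\Sp$ we have $s\circ\nu>0$ and
\begin{equation}\label{AMGM}
\Delta V\leq d-1+X-d\,X^{1+\frac1d}\,\frac{h\circ\nu}{s\circ\nu}\cdot
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the gauge function of $K$, which is convex and positive away from the origin. The function $P(x)=|x|^kg(x)^{-k}$ is the extension of $p$ which is homogeneous of degree zero. Since $t\mapsto t^{-k}$ is smooth and decreasing, $P$ is locally semiconcave on $\RR^n\setminus\{0\}$. By \eqref{sec} we have $P(x)=2-P(-x)$, so $P$ is locally semiconvex as well. A function with both properties is locally $C^{1,1}$, see \cite[Section 3.3]{CS}. Hence $\rho\in C^{1,1}$ and
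$$
\nu(u)=\frac{u-\nabla V(u)}{\sqrt{X(u)}}\cdot
$$
This map is Lipschitz, it is onto, and it satisfies \eqref{hnu}. Being Lipschitz, it sends null sets to null sets. For any Borel set $\omega\subset\Sp$,
\begin{equation}\label{SK}
\int_{\nu^{-1}(\omega)}\rho^d\sqrt X=S_K(\omega)=\int_\omega f ,
\end{equation}
and therefore the preimage of a null set is null.

At almost every point, the metric and the second fundamental form of $\partial K$ are
$$
\rho^2\big(\mathrm{Id}+\nabla V\otimes\nabla V\big)\qquad\hbox{and}\qquad\frac{\rho}{\sqrt X}\,B,\quad B\triangleq\mathrm{Id}+\nabla V\otimes\nabla V-\nabla^2V.
$$
By convexity $B\geq0$. The Gauss curvature is $\mathcal K=\rho^{-d}X^{-\frac{d+2}{2}}\det B$, and the Jacobian of $\nu$ is $\mathcal K\rho^d\sqrt X$. The support function is differentiable outside a null set $Z$, and each $v\notin Z$ is the normal at exactly one boundary point. Thus $\nu$ is injective outside the null set $\nu^{-1}(Z)$. Comparing \eqref{SK} with the area formula, we find $\mathcal K\cdot(f\circ\nu)=1$ almost everywhere. In view of \eqref{hnu} this reads
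$$
(\det B)^{\frac1d}=X^{1+\frac1d}\,\frac{h\circ\nu}{s\circ\nu}\cdot
$$
Finally, $\operatorname{tr}B=d-1+X-\Delta V$, and \eqref{AMGM} is the inequality $\operatorname{tr}B\geq d(\det B)^{1/d}$.
\end{proof}

\section{The maximum principle}\label{S3}

Since $f$ is bounded and $h$ is positive, the number
$$
\Lambda\triangleq\operatorname*{ess\,sup}_{\Sp}\frac sh
$$
is finite and positive. We associate with it
$$
\eps\triangleq1-\frac1\Lambda\qquad\hbox{and}\qquad\Gamma(X)\triangleq\Big(X-\frac{X^{1+\frac1d}}{\Lambda}\Big)_+,\quad X\geq1 .
$$
We have $\Delta p=kp\big(\Delta V+k(X-1)\big)$. Using \eqref{AMGM} and $k+1\leq d$, we get almost everywhere
\begin{equation}\label{Dp}
\Delta p\leq kd\,p\,X\Big(1-X^{\frac1d}\,\frac{h\circ\nu}{s\circ\nu}\Big)\leq kd\,p\,\Gamma(X).
\end{equation}
If $\Lambda\leq1$, then $\Gamma=0$. In that case $p$ is superharmonic on $\Sp$, hence constant, and $K$ is the unit ball. {\it From now on we assume that $\Lambda>1$.} Note that $K$ is then different from the unit ball, so the odd function
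$$
\psi\triangleq p-1
$$
does not vanish identically. Note also that $\Gamma$ is nonincreasing when $\Lambda\leq1+\frac1d$, so that
\begin{equation}\label{Gam}
\Lambda\leq1+\tfrac1d\ \Longrightarrow\ \Gamma\leq\Gamma(1)=\eps .
\end{equation}

The next proposition is the main tool of the paper.

\begin{proposition}\label{MP}
There exists $u\in\Sp$ such that, with
$$
p_1=p(u),\quad X_1=X(u),\quad p_2=p(-u),\quad X_2=X(-u),\quad h_2=h\big(\nu(-u)\big),
$$
we have $h_2^k\leq p_2$ and
\begin{equation}\label{mp}
2\lambda\geq\Lambda^d\big(2-h_2^k\big)^{\frac dk}+X_2\,h_2^d\Big(\frac{p_2}{p_2+p_1\Gamma(X_1)}\Big)^d .
\end{equation}
\end{proposition}

\begin{proof}
The inequality $h_2^k\leq p_2$ holds for every $u$ by \eqref{hnu}. Set
$$
v_2=\nu(-u),\qquad v_3=-v_2,\qquad s_j=s(v_j),\qquad h_j=h(v_j),\quad j=2,3.
$$
Thus $v_2$ is obtained from $u$ by the first involution, and $v_3$ is obtained from $v_2$ by the second one. By Lemma \ref{reg}, the relations below hold for almost every $u$.

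According to \eqref{sec}, $\Delta p(u)+\Delta p(-u)=0$. We apply the second bound in \eqref{Dp} at $u$ and the first one at $-u$. This gives
$$
p_2X_2\Big(X_2^{\frac1d}\,\frac{h_2}{s_2}-1\Big)\leq p_1\Gamma(X_1).
$$
As $X_2\geq1$, it follows that
\begin{equation}\label{s2}
s_2\geq X_2^{\frac1d}\,h_2\,\frac{p_2}{p_2+p_1\Gamma(X_1)}\cdot
\end{equation}
Next, $h\geq\rho$ on $\Sp$, and \eqref{sec} yields
\begin{equation}\label{h3}
h_3^k\geq p(v_3)=2-p(v_2)\geq2-h_2^k>0.
\end{equation}
By \eqref{bri} we have $2\lambda=s_3^d+s_2^d$. Together with \eqref{s2} and \eqref{h3}, this proves \eqref{mp} for almost every $u$, with $s_3/h_3$ in place of $\Lambda$.

For each $j\geq1$ the set $\{s/h>\Lambda-\frac1j\}$ has positive measure. So does its preimage under the Lipschitz surjection $u\mapsto-\nu(-u)$. We may therefore choose a sequence of admissible points $u$ along which $s_3/h_3\to\Lambda$. All the other quantities in \eqref{mp} are continuous in $u$, and any limit point of this sequence has the required property.
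\end{proof}

The upper bounds for $\lambda$ will be expressed through
$$
A\triangleq\fint\psi^2\qquad\hbox{and}\qquad D\triangleq\fint|\nabla\psi|^2 .
$$

\begin{lemma}\label{energy}
If $\Lambda\leq1+\frac1d$, then
$$
dA\leq D\leq kd\,\eps\Big(\fint|\psi|-A\Big).
$$
\end{lemma}

\begin{proof}
The first inequality is the Poincar\'e inequality, since $\psi$ has mean value zero. By \eqref{Dp} and \eqref{Gam} we have $\Delta\psi\leq kd\,\eps(1+\psi)$. Multiplying by $(-\psi)_+$ and integrating by parts, we obtain
$$
\int_{\{\psi<0\}}|\nabla\psi|^2\leq kd\,\eps\int_{\{\psi<0\}}\big(|\psi|-\psi^2\big).
$$
As $\psi$ is odd, each side is one half of the corresponding integral over $\Sp$.
\end{proof}

\section{Estimates in dimension three}\label{S4}

Throughout this section $d=2$ and $k=1$. Hence $\rho=1+\psi$, and \eqref{area} gives
\begin{equation}\label{lamAD}
\lambda=\fint\rho\sqrt{\rho^2+|\nabla\rho|^2}\leq1+A+\frac D2\cdot
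\end{equation}
We set $r\triangleq\min\rho$, so that $h\geq r$ and $\max\rho=2-r$. We also define
$$
b\triangleq\left\{\begin{array}{ll}2\eps,&\hbox{if}\quad\Lambda\leq3,\\[1mm] 1+\frac{\Lambda^2}{27},&\hbox{if}\quad\Lambda\geq3,\end{array}\right.
$$
and
$$
F(b)\triangleq\int_0^1\Big[\big(1-(1+x)^{-b}\big)^2+\frac b4\big(1-(1+x)^{-2b}\big)\Big]dx .
$$
The estimates that we need are gathered in the following statement.

\begin{proposition}\label{est}
The following properties hold.
\begin{enumerate}
\item We have $r>\frac15$ and $\lambda<1.85$.
\item We have $r\geq2^{-b}$ and $\lambda\leq1+F(b)$.
\item There exist $z\in[r,2-r]$ and $Y\in[1,z/r]$ such that
\begin{equation}\label{low1}
2\lambda\geq(\Lambda z)^2+\Big(\frac{(2-z)^2}{2-z+E}\Big)^2,\qquad E\triangleq z\,\Gamma(Y^2).
\end{equation}
\item With $Y$ as above, put $a\triangleq\Lambda-1$ and
$$
\eta\triangleq\frac{1}{a^2}\Big((Y^2-a)(Y-1)(a-Y)\Big)_+ .
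$$
If $\eta\leq1$, then
\begin{equation}\label{low2}
2\sqrt\lambda-2\geq\eps^2\Big((1-\eta)\Lambda r+\frac{r^2}{2-r/\Lambda}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

The proof is split into three parts.

\subsection{Comparison of two projections}
We prove (1). Choose $e\in\Sp$ with $\rho(e)=r$. The ball of radius $r$ about the origin lies in $K$ and touches $\partial K$ at $re$. Hence
$$
K\subset\big\{x,\ |x|\leq2-r,\ x\cdot e\leq r\big\}.
$$
The projection of this set on a plane containing $e$ is covered by a half-disc of radius $2-r$ and a rectangle of sides $r$ and $2(2-r)$. Therefore
$$
\lambda\leq U(r)\triangleq\frac{(2-r)^2}{2}+\frac{2r(2-r)}{\pi}\cdot
$$
The function $U$ is decreasing on $[0,1]$, and $U(\frac15)<1.85$.

If $u\cdot e=\frac12$, then $\rho(u)\leq2r$, and so $\rho(-u)\geq2-2r$. Consequently the projection of $K$ on $e^\perp$ contains a disc of radius $\sqrt3(1-r)$, which gives $\lambda\geq3(1-r)^2$. The function $3(1-r)^2-U(r)$ is decreasing on $[0,\frac15]$, and its value at $\frac15$ exceeds $1.92-1.85$. We conclude that $r>\frac15$, and then $\lambda<1.85$.

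\subsection{Level set estimates}
We prove (2), following the method of Talenti \cite{Ta}. By \eqref{AMGM},
$$
\Delta V\leq\max_{X\geq1}\Big(1+X-\frac2\Lambda X^{\frac32}\Big)=b ,
$$
the maximum being attained at $\sqrt X=\max(1,\Lambda/3)$. Let $w=(-V)_+$ and let $m(t)$ be the area of $\{w>t\}$. Since $\psi$ is odd, $m(0)\leq2\pi$. Testing the preceding inequality with $\min\big((w-t)_+,\tau\big)$, for $t,\tau>0$, we get
$$
\int_{\{t<w<t+\tau\}}|\nabla w|^2\leq b\,\tau\,m(t).
$$
Let $L(t)$ be the perimeter of $\{w>t\}$. The coarea formula and the Cauchy--Schwarz inequality imply
$$
\Big(\int_t^{t+\tau}L\Big)^2\leq b\,\tau\,m(t)\big(m(t)-m(t+\tau)\big).
$$
Thus $L^2\leq-b\,m\,m'$ almost everywhere. The isoperimetric inequality on the sphere states that $L^2\geq m(4\pi-m)$. It follows that $-m'\geq(4\pi-m)/b$ for almost every $t\in(0,\max w)$. As $\log(4\pi-m)$ is nondecreasing, we can integrate and find
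$$
m(t)\leq2\pi\big(2-e^{t/b}\big),\qquad 0\leq t<\max w .
$$
In particular $\max w\leq b\log2$, that is, $r\geq2^{-b}$. Moreover, for every increasing continuous function $\Phi$ with $\Phi(0)=0$,
\begin{equation}\label{rearr}
2\fint\Phi(w)\leq\int_0^1\Phi\big(b\log(1+x)\big)dx .
\end{equation}
On the set $\{\psi<0\}$ we have $\rho=e^{-w}$. Using the oddness of $\psi$, and testing $\Delta V\leq b$ with $\frac12(1-e^{-2w})$, we obtain
$$
A=2\fint\big(1-e^{-w}\big)^2,\qquad D=2\fint e^{-2w}|\nabla w|^2\leq b\fint\big(1-e^{-2w}\big).
$$
The bound $\lambda\leq1+F(b)$ now follows from \eqref{lamAD} and \eqref{rearr}.

We record some properties of $F$ for later use. It is increasing. The quotient $F(b)/b^2$ is decreasing, because $(1-e^{-b\ell})/b$ decreases with $b$ for each $\ell>0$. Setting $I(b)=\frac{2^{1-b}-1}{1-b}$ for $b\neq1$ and $I(1)=\log2$, we have
$$
F(b)=1-2I(b)+I(2b)+\frac b4\big(1-I(2b)\big).
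$$
This gives
\begin{equation}\label{values}
F\big(\tfrac23\big)<0.123,\qquad F(1)<0.239,\qquad F\big(\tfrac85\big)<0.48,\qquad F(2)=\tfrac{31}{48}<0.65 .
\end{equation}

\subsection{Lower bounds for the brightness}
To prove (3), take the point $u$ of Proposition \ref{MP} and set $z=\rho(u)$, $Y=\sqrt{X_1}$. By \eqref{hnu} we have $z/Y=h(\nu(u))\geq r$ and $X_2h_2^2=p_2^2=(2-z)^2$. Furthermore $2-h_2\geq2-p_2=z$. Hence \eqref{mp} implies \eqref{low1}.

We turn to (4). The inequality \eqref{low1} remains true if $E$ is replaced by $E'\triangleq\max(E,\eps z)$. Using $x+y\leq\sqrt{2(x^2+y^2)}$, we deduce that
\begin{equation}\label{lin}
2\sqrt\lambda\geq\Lambda z+\frac{(2-z)^2}{2-z+E'}=2+(az-E')+\frac{E'^2}{2-z+E'}\cdot
\end{equation}
Since $z\geq r$ and $E'\geq\eps r$, the last term is at least
$$
\frac{\eps^2r^2}{2-r+\eps r}=\frac{\eps^2r^2}{2-r/\Lambda}\cdot
$$
Observe that $a-\eps=a^2/\Lambda=\Lambda\eps^2$. If $E'=\eps z$, then $az-E'\geq\Lambda\eps^2r$. Otherwise $E'=zY^2(1-Y/\Lambda)$, and
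\begin{align*}
az-E'&=\frac{z}{\Lambda Y}\big(Y^4-\Lambda Y^3+\Lambda aY\big)\\
&=\frac{z}{\Lambda Y}\Big(a^2-(Y^2-a)(Y-1)(a-Y)\Big)\geq(1-\eta)\Lambda\eps^2r .
\end{align*}
In both cases \eqref{lin} yields \eqref{low2}. The proof of Proposition \ref{est} is complete.

\section{Proof of the Main theorem}\label{S5}

We keep the normalization \eqref{sec}. As we saw in Section \ref{S3}, it suffices to show that the assumption $\Lambda>1$ leads to a contradiction.

\begin{proof}
${\bf(1)}$ We place the origin at the equichordal point and distinguish four ranges for $\Lambda$. It will be useful to note that, since $Y\geq1$,
\begin{equation}\label{eta}
\eta>0\ \Longrightarrow\ a>1\quad\hbox{and}\quad\sqrt a<Y<a .
\end{equation}

\medskip
\noindent{\bf Case $1<\Lambda\leq\frac32$.} Here $0<\eps\leq\frac13$. The function $\psi$ is continuous, odd and not identically zero, so $|\psi|$ is not constant and $\fint|\psi|<\sqrt A$. Lemma \ref{energy} gives
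$$
2A\leq D<2\eps\big(\sqrt A-A\big),
$$
whence $\sqrt A<\frac{\eps}{1+\eps}$. Inserting these bounds in \eqref{lamAD}, we get
\begin{equation}\label{upsmall}
\lambda-1<(1-\eps)A+\eps\sqrt A<\frac{2\eps^2}{(1+\eps)^2}\cdot
\end{equation}
On the other hand, \eqref{Gam} and \eqref{low1} show that
$$
2\lambda\geq(\Lambda z)^2+y^2,\qquad y\triangleq\frac{(2-z)^2}{2-z+\eps z}\cdot
$$
The inequality $\alpha^2/\beta\geq2\alpha-\beta$, with $\alpha=(1+\eps)(2-z)$ and $\beta=2-z+\eps z$, yields
$$
(1+\eps)^2y\geq2(1+2\eps)-(1+3\eps)z .
$$
Since $z=(1-\eps)\Lambda z$, the Cauchy--Schwarz inequality implies
$$
4(1+2\eps)^2\leq2\lambda\Big((1+\eps)^4+(1+3\eps)^2(1-\eps)^2\Big)=4\lambda N,
$$
where $N\triangleq1+4\eps+2\eps^2-4\eps^3+5\eps^4$. Therefore
$$
\lambda-1\geq\frac{2\eps^2+4\eps^3-5\eps^4}{N}=\frac{2\eps^2}{(1+\eps)^2}+\frac{\eps^4(1-3\eps)(1+5\eps)}{N(1+\eps)^2}\geq\frac{2\eps^2}{(1+\eps)^2},
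$$
which contradicts \eqref{upsmall}.

\medskip
\noindent{\bf Case $\frac32\leq\Lambda\leq2$.} Now $\frac13\leq\eps\leq\frac12$, and $\eta=0$ by \eqref{eta}. Proposition \ref{est}-(2) gives $r\geq4^{-\eps}\geq\frac12$. The function $4^{-\eps}/(1-\eps)$ is increasing on $[\frac13,1)$, so that
$$
\Lambda r\geq\tfrac32\,4^{-1/3}>0.94\qquad\hbox{and}\qquad\frac{r^2}{2-r/\Lambda}\geq\frac17>0.14 .
$$
By \eqref{low2} and $\eps^2\geq\frac19$,
$$
\lambda\geq\big(1+0.54\,\eps^2\big)^2\geq1+1.112\,\eps^2 .
$$
However, since $F(b)/b^2$ decreases, \eqref{values} gives
$$
\lambda\leq1+F(2\eps)\leq1+9F\big(\tfrac23\big)\eps^2<1+1.107\,\eps^2 .
$$
This is a contradiction.

\medskip
\noindent{\bf Case $2\leq\Lambda\leq3$.} Here $\frac12\leq\eps\leq\frac23$ and $1\leq a\leq2$. It follows from \eqref{eta} that
$$
\eta\leq\frac{a^2-a}{a^2}\cdot\frac{(a-1)^2}{4}=\frac{(a-1)^3}{4a}\leq\frac18\cdot
$$
As in the preceding case, $\Lambda r\geq4^{-\eps}/(1-\eps)\geq1$. In addition $r^2/2\geq\frac12\,4^{-4/3}>0.075$. Hence \eqref{low2} gives $2\sqrt\lambda-2\geq0.95\,\eps^2$, and so
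$$
\lambda\geq\big(1+0.475\,\eps^2\big)^2>1+\eps^2 .
$$
This is impossible, because $\lambda\leq1+F(2\eps)\leq1+4F(1)\eps^2<1+0.956\,\eps^2$.

\medskip
\noindent{\bf Case $\Lambda\geq3$.} We claim that $\Lambda r>1.19$. For $\Lambda\geq6$ this follows from $r>\frac15$. For $3\leq\Lambda\leq6$ we use $\Lambda r\geq\Lambda\,2^{-1-\Lambda^2/27}$. The right-hand side is log-concave in $\Lambda$, and it equals $3\cdot2^{-4/3}>1.19$ at both endpoints. This proves the claim.

By \eqref{low1} and Proposition \ref{est}-(1),
$$
Y^2\leq\frac{(\Lambda z)^2}{(\Lambda r)^2}\leq\frac{3.7}{1.19^2}<2.62,\qquad\hbox{hence}\qquad Y<1.62 .
$$
In view of \eqref{eta} and $a\geq2$, we find
$$
\eta\leq0.62\times0.62\times\frac{a-1}{a^2}<\frac1{10},
$$
and $\eta=0$ as soon as $\Lambda\geq4$. We now apply \eqref{low2} in the weaker form $2\sqrt\lambda-2\geq1.19(1-\eta)\eps^2$. We compare it with the upper bounds given by Proposition \ref{est} and \eqref{values}, noting that $b<\frac85$ for $\Lambda\leq4$ and $b<2$ for $\Lambda\leq5$:
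$$
\begin{array}{c|c|c|c}
\hbox{range}&\hbox{lower bound for }2\sqrt\lambda-2&\hbox{lower bound for }\lambda&\hbox{upper bound for }\lambda\\ \hline
3\leq\Lambda\leq4&0.47&1.52&1.48\\
4\leq\Lambda\leq5&0.66&1.76&1.65\\
\Lambda\geq5&0.76&1.90&1.85
\end{array}
$$
Each line is contradictory. Thus $\Lambda\leq1$, and $K$ is a ball centered at the origin.

\bigskip
${\bf(2)}$ Suppose that the statement fails. Then there is a sequence of bodies satisfying \eqref{sec} and \eqref{bri}, with $\Lambda>1$, for which $\rho\to1$ uniformly. We omit the index, and $o(1)$ refers to this sequence. We have $h\to1$ uniformly. Hence $X\to1$ uniformly by \eqref{hnu}, and $\lambda\to1$ by \eqref{area}.

We first show that $\eps\to0$. Since $\Gamma(X)\leq X-\frac1\Lambda=\eps+o(1)$, Proposition \ref{MP} gives
$$
2+o(1)\geq\big(1-o(1)\big)(1-\eps)^{-d}+(1+\eps)^{-d}.
$$
The function $(1-\eps)^{-d}+(1+\eps)^{-d}$ increases strictly from $2$ to $+\infty$ on $[0,1)$, so indeed $\eps\to0$. In particular we may use \eqref{Gam} and Lemma \ref{energy}.

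Put $\gamma\triangleq d/k>1$. In Proposition \ref{MP} write $h_2^k=1-\zeta$, so that $\zeta\to0$, $p_2\geq1-\zeta$ and $p_1\leq1+\zeta$. Then \eqref{mp} implies
$$
2\lambda\geq(1-\eps)^{-d}(1+\zeta)^\gamma+(1-\zeta)^\gamma\Big(1+\eps\,\frac{1+\zeta}{1-\zeta}\Big)^{-d}.
$$
The linear terms in the Taylor expansion of the right-hand side cancel. It is equal to $2+Q(\eps,\zeta)+O(\eps^3+|\zeta|^3)$, where
\begin{align*}
Q(\eps,\zeta)&=(d^2+d)\eps^2+2d(\gamma-1)\eps\zeta+\gamma(\gamma-1)\zeta^2\\
&=d(k+1)\eps^2+\gamma(\gamma-1)(\zeta+k\eps)^2 .
\end{align*}
This quadratic form is positive definite and absorbs the remainder. Therefore
\begin{equation}\label{lowloc}
\lambda-1\geq\big(1-o(1)\big)\,\frac{d(k+1)}{2}\,\eps^2 .
\end{equation}

For the opposite bound we use \eqref{area}, the inequality $\sqrt X\leq1+\frac{|\nabla p|^2}{2k^2p^2}$ and $dA\leq D$. We obtain
$$
\lambda-1\leq\big(1+o(1)\big)\Big(\frac{\gamma(\gamma-1)}{2}A+\frac{D}{2k^2}\Big)\leq\big(1+o(1)\big)\frac{d-k+1}{2k^2}\,D .
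$$
Let $\theta$ be the supremum of $\fint|\varphi|$ over the odd functions $\varphi\in H^1(\Sp)$ with $\fint|\nabla\varphi|^2\leq d$. It is attained, by the Rellich theorem. The Cauchy--Schwarz and Poincar\'e inequalities give $\theta\leq1$. Equality would require $\varphi$ to be a nonzero linear function with constant modulus, so $\theta<1$. By Lemma \ref{energy},
$$
D\leq kd\,\eps\,\theta\sqrt{D/d},\qquad\hbox{that is,}\qquad D\leq\theta^2k^2d\,\eps^2 .
$$
Consequently
\begin{equation}\label{uploc}
\lambda-1\leq\big(1+o(1)\big)\,\theta^2\,\frac{d(d-k+1)}{2}\,\eps^2 .
\end{equation}
The assumption $2k\geq d$ means that $d-k+1\leq k+1$. As $\theta<1$ and $\eps>0$, the inequalities \eqref{lowloc} and \eqref{uploc} are incompatible far enough in the sequence. The Main theorem is proved.
\end{proof}

\end{document}
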